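# De Giorgi's lemma in Banach spaces by freeing the time step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke and Rossi proved De Giorgi's discrete energy–dissipation identity in reflexive Banach spaces for radially differentiable dissipation potentials. For general potentials they obtained, by Moreau–Yosida approximation, an inequality along one specially constructed interpolant. We give a short direct proof of both theorems. The idea is to write the Euler–Lagrange equation after minimizing over the time step as well. The proof gives more: without their additional hypotheses, every measurable interpolant satisfies the identity for a suitable choice of forces.

## 1. Introduction

### Setting

Let $X$ be a real reflexive Banach space, not necessarily separable. We write $\partial$ for the Fréchet subdifferential: $\xi\in\partial E(u)$ means that $E(u)<\infty$ and
$$E(w)\ge E(u)+\langle\xi,w-u\rangle+o(\|w-u\|)\quad\text{as }w\to u.$$
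This set is convex, and for convex functions it is the usual subdifferential. Throughout we assume the following.

* **(H1)** $R:X\to[0,\infty]$ is convex and lower semicontinuous, its domain is open, $R(0)=0$, and $R(v)/\|v\|\to\infty$ as $\|v\|\to\infty$.
* **(H2)** $E:X\to(-\infty,\infty]$ is proper, bounded below and weakly sequentially lower semicontinuous.
* **(H3)** If $u_n\to u$, $\sup_nE(u_n)<\infty$, $\xi_n\in\partial E(u_n)$ and $\xi_n\rightharpoonup\xi$, then $\xi\in\partial E(u)$.

This is Hypothesis 3.1 of [MR], except that [MR] requires (H3) for weakly convergent $u_n$ as well.

Fix a starting point $u^\circ$ of finite energy. After translating $E$ we may and do assume $u^\circ=0$. For $s>0$ put
$$P(s,w)=sR(w/s),\qquad \phi(s)=\inf_{w\in X}\big(E(w)+P(s,w)\big),$$
and let $J_s$ be the set of minimizers. A *(variational) interpolant* is a map $(0,\infty)\ni s\mapsto u_s\in J_s$. "Measurable" means strongly Lebesgue measurable.

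The forces that solve the Euler–Lagrange equation at $u\in J_s$ form the set
$$K(s,u)=\{\xi\in\partial E(u):\ -\xi\in\partial R(u/s)\}.$$
With $R^*$ the convex conjugate of $R$, the *slope* and the *conditioned slope* of [MR] are
$$S(u)=\inf_{\xi\in\partial E(u)}R^*(-\xi),\qquad C(s,u)=\inf_{\xi\in K(s,u)}R^*(-\xi).$$
The potential $R$ is *radially differentiable* if $\lambda\mapsto R(\lambda v)$ is differentiable on $(0,1)$ for every $v\in\operatorname{dom}R$. Since the domain is open, this function is then differentiable at $\lambda=1$ too.

### Known results

De Giorgi's lemma was developed in metric spaces [A, AGS, RMS]. Mielke, Rossi and Savaré [MRS, Lemma 6.1] proved a Banach-space version, as an inequality, under a condition equivalent to radial differentiability. Bacho [B] removed that condition from the existence theory for the evolution equation by regularizing $R$. Pinzi, Riva and Savaré [PRS] recently proved existence without time discretization.

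For the lemma itself, the best results and proofs known to us are the two main theorems of Mielke and Rossi.

* **[MR, Theorem 4.2].** If $R$ is radially differentiable, every measurable interpolant satisfies $\phi(t)+\int_0^tC(s,u_s)\,ds=E(0)$. Under a further closedness assumption on $K$ (their Hypothesis 4.1), the integrand can be written as $R^*(-\xi_s)$ with a measurable $\xi_s\in K(s,u_s)$.
* **[MR, Theorem 4.12].** For general $R$, on any bounded interval, *some* measurable interpolant satisfies $\phi(t)+\int_0^tS(u_s)\,ds\le E(0)$. Under a semicontinuity assumption on the regularized problems (their Hypothesis 4.11), $S$ can be replaced by $C$. If Hypothesis 4.1 also holds, it can be replaced by $R^*(-\xi_s)$ with a measurable $\xi_s\in K(s,u_s)$.

In [MR, §4.5] they conjecture that the identity holds more generally. They support this with a result for piecewise absolutely continuous interpolants that obey a chain rule.

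### What is new

**Theorem 1.** *Assume (H1)–(H3). Measurable interpolants exist, and each of them has the following properties.*

**(a)** *There is a measurable map $s\mapsto\xi_s$, with $\xi_s\in K(s,u_s)$ for all $s>0$, such that*
$$E(u_t)+tR(u_t/t)+\int_0^tR^*(-\xi_s)\,ds=E(0)\qquad\text{for all }t>0.$$

**(b)** *The functions $s\mapsto S(u_s)$ and $s\mapsto C(s,u_s)$ are measurable, and*
$$\phi(t)+\int_0^tS(u_s)\,ds\ \le\ \phi(t)+\int_0^tC(s,u_s)\,ds\ \le\ E(0)\qquad\text{for all }t>0.$$

**(c)** *If $R$ is radially differentiable, the last inequality is an equality.*

Theorem 1 contains both theorems above and shows that Hypotheses 4.1 and 4.11 are unnecessary. For general $R$ it replaces "some interpolant" by "every measurable interpolant", and it turns the inequality with forces into an identity. Section 5 shows that radial differentiability cannot be dropped from (c).

The proof of [MR, Theorem 4.12] regularizes $R$ and applies Theorem 4.2 to each regularized system. It then passes to the limit using equi-coercivity, Mosco convergence, a measurable choice of limit points along time-dependent subsequences, and Fatou's lemma.

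We replace all of this by one pointwise statement, Proposition 3: wherever $\phi'(t)$ exists, every minimizer has a force with $R^*(-\xi)=-\phi'(t)$. What remains is to integrate $\phi'$ and to check measurability. No result of [MR] or [MRS] is used.

Differentiating $\phi$ is De Giorgi's original idea. Proposition 3 is an analogue of the sensitivity relations of optimal control [CV, CFS], and its proof uses the variation behind the classical free end-time transversality condition.

### Elementary facts

We use four standard facts; see [ET, Chapter I] for the convex analysis.

**(F1)** A convex function $X\to(-\infty,\infty]$ that is bounded above near a point is Lipschitz near that point. A lower semicontinuous convex function has this property at all interior points of its domain. Hence $R$ is locally Lipschitz on $\operatorname{dom}R$, and $\partial R$ is bounded on compact subsets of $\operatorname{dom}R$.

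**(F2)** We have $R^*\ge0$ and $P(s,w)=\sup_{\eta\in X^*}\big(\langle\eta,w\rangle-sR^*(\eta)\big)$. Hence $P$ is jointly convex, jointly weakly lower semicontinuous, and nonincreasing in $s$.

**(F3)** For each $L>0$ there is $c_L$ with $P(s,w)\ge L\|w\|-c_Ls$, by superlinearity. So $J_s\ne\emptyset$ by the direct method. Comparison with $w=0$ shows that every $u\in J_s$ satisfies
$$E(u)\le\phi(s)\le E(0),\qquad u/s\in\operatorname{dom}R,\qquad L\|u\|\le E(0)-\inf E+c_Ls.$$

**(F4)** If $-\xi\in\partial R(v)$, then $R^*(-\xi)=-\langle\xi,v\rangle-R(v)$.

## 2. The pointwise relation

We start with the ordinary Euler–Lagrange rule. It is a case of the standard sum rule [Mo], on which [MR] also relies. For completeness we include the usual proof by doubling the variable (cf. [BZ]).

**Lemma 2.** *Let $G:X\to(-\infty,\infty]$ be convex and bounded above near a point $u\in\operatorname{dom}E$ that minimizes $E+G$. Then there is $\xi\in\partial E(u)$ with $-\xi\in\partial G(u)$.*

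*Proof.* Every reflexive space has an equivalent norm for which $q=\|\cdot\|^2$ is Fréchet differentiable [T]. We use this norm, and note that $\|q'(x)\|=2\|x\|$. Let $B$ be a closed ball centred at $u$ on which $G$ is $L$-Lipschitz. By the direct method,
$$E(x)+G(y)+n\,q(x-y)+q(x-u)$$
has a minimizer $(x_n,y_n)$ on $B\times B$. Compare it with $(u,u)$, and use
$$E(u)+G(u)\le E(x_n)+G(x_n)\le E(x_n)+G(y_n)+L\|x_n-y_n\|.$$
This gives $n\|x_n-y_n\|^2+\|x_n-u\|^2\le L\|x_n-y_n\|$, so $x_n,y_n\to u$. The same comparison shows that $E(x_n)$ is bounded.

For large $n$ both points are interior to $B$. With $\xi_n=-nq'(x_n-y_n)$, minimality in each variable gives
$$-\xi_n\in\partial G(y_n),\qquad \xi_n-q'(x_n-u)\in\partial E(x_n).$$
In particular $\|\xi_n\|\le L$, so a subsequence converges weakly to some $\xi$. Then $\xi\in\partial E(u)$ by (H3). Passing to the limit in $G(w)\ge G(y_n)-\langle\xi_n,w-y_n\rangle$ gives $-\xi\in\partial G(u)$. ∎

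The main step is to apply this rule to a well-chosen $G$.

**Proposition 3.** *Let $t>0$ and $u\in J_t$. Then $K(t,u)\ne\emptyset$. If $\phi$ is differentiable at $t$, there is $\xi\in K(t,u)$ with*
$$R^*(-\xi)=-\phi'(t).$$

*Proof.* Put $v=u/t$.

*Step 1.* Suppose that $a\in\mathbb R$ and a compact interval $I\subset(0,\infty)$ containing $t$ satisfy
$$\phi(s)+a(s-t)\ge\phi(t)\qquad\text{for all }s\in I.\tag{1}$$
We claim that there is $\xi\in K(t,u)$ with
$$(s-t)\big(a-R^*(-\xi)\big)\ge0\qquad\text{for all }s\in I.\tag{2}$$

Define
$$G(w)=\inf_{s\in I}\big(P(s,w)+a(s-t)\big).$$
This function is bounded below, and it is convex because $P$ is jointly convex. It is bounded above near $u$ because $G\le P(t,\cdot)$. By (1), for every $w\in X$,
$$E(w)+G(w)\ \ge\ \phi(t)\ =\ E(u)+P(t,u)\ \ge\ E(u)+G(u).$$
So $u$ minimizes $E+G$, and $G(u)=P(t,u)=tR(v)$. Lemma 2 gives $\xi\in\partial E(u)$ such that
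$$sR(w/s)+a(s-t)\ \ge\ G(w)\ \ge\ tR(v)-\langle\xi,w-u\rangle\qquad\text{for all }s\in I,\ w\in X.$$
Taking $s=t$ shows that $-\xi\in\partial R(v)$, so $\xi\in K(t,u)$. Taking $w=sv$ gives
$$(s-t)\big(a+R(v)+\langle\xi,v\rangle\big)\ge0,$$
which is (2) by (F4).

*Step 2.* Step 1 with $I=\{t\}$ shows that $K(t,u)\neq\emptyset$. This set is convex, bounded by (F1), and closed by (H3), so it is weakly compact. By (F4), the function $\xi\mapsto R^*(-\xi)$ is affine and weakly continuous on it. Its values therefore form a compact interval $[\alpha,\beta]$.

Now suppose that $\phi'(t)$ exists.

* If $a>-\phi'(t)$, then (1) holds on $I=[t,t+\delta]$ for small $\delta>0$, and (2) gives $\alpha\le a$.
* If $a<-\phi'(t)$, then (1) holds on $I=[t-\delta,t]$ for small $\delta>0$, and (2) gives $\beta\ge a$.

Hence $-\phi'(t)\in[\alpha,\beta]$. ∎

## 3. The value function

Put $\phi(0)=E(0)$. By (F2) and (F3), $\phi$ is bounded and nonincreasing on $[0,\infty)$.

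We use the Banach–Zarecki theorem [N, Chapter IX]: a continuous monotone function on a compact interval is absolutely continuous if it maps null sets to null sets.

**Lemma 4.** *The function $\phi$ is absolutely continuous on compact subintervals of $[0,\infty)$. In particular,*
$$\phi(t)+\int_0^t\big(-\phi'(s)\big)\,ds=E(0)\qquad\text{for all }t>0.\tag{3}$$
*Moreover, for compact $T\subset(0,\infty)$, the set $\{(s,u):s\in T,\ u\in J_s\}$ is weakly sequentially compact.*

*Proof.* Let $t>0$ and $u\in J_t$. Then $\phi(s)-\phi(t)\le P(s,u)-P(t,u)$, and $P(\cdot,u)$ is Lipschitz near $t$. As $\phi$ is bounded, there is $k\in\mathbb N$, depending on $t$, such that
$$0\le\phi(s)-\phi(t)\le k(t-s)\qquad\text{for all }s\in[0,t].\tag{4}$$
In particular $\phi$ is left continuous. Let $A_k$ be the set of those $t>0$ for which (4) holds. These sets cover $(0,\infty)$, and $\phi$ is $k$-Lipschitz on $A_k$. Hence $\phi$ maps null sets to null sets.

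Next let $0<t_n\to t\ge0$ and $u_n\in J_{t_n}$. If $t=0$, then $u_n\to0$ by (F3), since $L$ is arbitrary. In that case $\phi(0)\le\liminf E(u_n)\le\liminf\phi(t_n)$. If $t>0$, then $u_n\rightharpoonup u$ along a subsequence, and along it
$$\phi(t)\le E(u)+P(t,u)\le\liminf_n\phi(t_n).\tag{5}$$
Taking $t_n\downarrow t$ and using monotonicity, we see that $\phi$ is right continuous at every $t\ge0$.

So $\phi$ is continuous and the Banach–Zarecki theorem applies. By continuity, (5) also shows that $u\in J_t$, which gives the compactness assertion. ∎

## 4. Measurability and proof of Theorem 1

We need a form of the classical measurable selection theorem. We include the proof because $X$ may be nonseparable.

**Lemma 5.** *Let $Z$ be a reflexive Banach space, let $\Gamma\subset\mathbb R\times Z$ be nonempty and weakly sequentially compact, and let $T$ be its projection to $\mathbb R$. Then there is a measurable $z:T\to Z$ whose graph lies in $\Gamma$.*

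*Proof.* Choose $(t_j,z_j)\in\Gamma$ with $\{t_j\}$ dense in $T$, and let $Y$ be the closed linear span of the $z_j$. By compactness, $\Gamma_0=\Gamma\cap(\mathbb R\times Y)$ still projects onto $T$. Since $Y$ is separable and reflexive, $\Gamma_0$ is compact and metrizable in the weak topology.

Like every nonempty compact metric space, $\Gamma_0$ is the image of the Cantor set $D\subset[0,1]$ under a continuous map $(\tau,\zeta)$. The function $d(t)=\min\tau^{-1}(t)$ is Borel, because $\{d\le c\}=\tau(D\cap[0,c])$ is compact. So $z=\zeta\circ d$ is weakly measurable and separably valued. By Pettis's theorem such a map is measurable. ∎

*Proof of Theorem 1.* Lemmas 4 and 5 give a measurable selection of $J_s$ on each interval $[2^k,2^{k+1}]$, $k\in\mathbb Z$. Hence a measurable interpolant exists.

Now let $(u_s)$ be any measurable interpolant. By Lusin's theorem, $(0,\infty)$ is the union of a null set and countably many disjoint compact sets $T$ such that $\phi'$ exists on $T$ and the restrictions of $\phi'$ and $s\mapsto u_s$ to $T$ are continuous. Fix such a $T$ and put
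$$\Gamma=\{(s,\xi):\ s\in T,\ \xi\in K(s,u_s)\}.$$
This set is bounded by (F1). It is weakly sequentially closed: use (H3) and $E(u_s)\le E(0)$ for $\partial E$, and pass to the limit in the subgradient inequality for $\partial R$. So $\Gamma$ is weakly sequentially compact. Moreover, the function
$$(s,\xi)\mapsto R^*(-\xi)=-\langle\xi,u_s/s\rangle-R(u_s/s)$$
is weakly sequentially continuous on $\Gamma$.

**(a)** It follows that $\{(s,\xi)\in\Gamma:R^*(-\xi)=-\phi'(s)\}$ is weakly sequentially compact. It projects onto $T$ by Proposition 3. Lemma 5 gives a measurable selection $\xi_s$ on each $T$. On the remaining null set choose any $\xi_s\in K(s,u_s)$. Then $R^*(-\xi_s)=-\phi'(s)$ almost everywhere, and (3) is the required identity.

**(b)** We have $0\le S(u_s)\le C(s,u_s)\le R^*(-\xi_s)$, so only measurability needs proof. Since $R\le m$ on some ball $\{\|v\|\le r\}$ with $r>0$, we have $R^*(\eta)\ge r\|\eta\|-m$. Also, $R^*$ is weakly lower semicontinuous. Using (H3) again, we see that for each $c$ the sets
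$$\{(s,\xi):s\in T,\ \xi\in\partial E(u_s),\ R^*(-\xi)\le c\}\quad\text{and}\quad\{(s,\xi)\in\Gamma:R^*(-\xi)\le c\}$$
are weakly sequentially compact. Their projections to $T$ are therefore compact. The strict sublevel sets of $S(u_s)$ and $C(s,u_s)$ in $T$ are countable unions of these projections, so they are measurable.

**(c)** Let $v=u_s/s$ and $\xi\in K(s,u_s)$. Then $-\langle\xi,v\rangle$ is a subgradient of $\lambda\mapsto R(\lambda v)$ at $\lambda=1$, so it equals the derivative there. By (F4), $R^*(-\xi)$ is thus constant on $K(s,u_s)$. Hence $C(s,u_s)=R^*(-\xi_s)$, and (a) gives the equality. ∎

## 5. Radial differentiability cannot be dropped from (c)

The following example is not needed for the proof. It shows that the force in (a) cannot always be chosen to minimize $R^*(-\xi)$ over $K(s,u_s)$.

Whitney [W] constructed $f\in C^1(\mathbb R^2)$ and a compact arc $A$ such that $\nabla f=0$ on $A$ but $f$ is not constant on $A$. After affine changes of variable and of value, $A$ lies in the unit disc and $f(A)=[1,2]$. On $X=\mathbb R\times\mathbb R^2$ put
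$$E(x,y)=e^{-x}+|x-f(y)|,\qquad R(v,z)=(v^2-1)^++(|z|^2-1)^+.$$
Conditions (H1) and (H2) are clear. The energy is the maximum of two $C^1$ functions, so $\partial E$ is the convex hull of the active gradients, and (H3) holds.

For $s\in[1,2]$ use Lemma 5 to choose $y_s\in A$ measurably with $f(y_s)=s$. For all $(x,y)$,
$$E(x,y)+P\big(s,(x,y)\big)\ \ge\ e^{-x}+2(x-s)^+\ \ge\ e^{-s},$$
with equality at $u_s=(s,y_s)$. Thus $u_s\in J_s$, and $-\phi'(s)=e^{-s}>0$ on $(1,2)$.

On the other hand, $R(u_s/s)=0$, so $0\in\partial R(u_s/s)$. Since $\nabla f(y_s)=0$, also
$$0\in[-1-e^{-s},\,1-e^{-s}]\times\{0\}=\partial E(u_s).$$
Hence $C(s,u_s)=R^*(0)=0$ on $[1,2]$. Extend $(u_s)$ outside $[1,2]$ by any measurable interpolant. Then the last inequality in Theorem 1(b) is strict for every $t>1$.

So the identity always holds in the form (a), with a suitable force. In the form (c), with the conditioned slope, it can fail already in $\mathbb R^3$.
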